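\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\cm}{\mathcal M}
\newcommand{\cq}{\mathcal Q}
\newcommand{\mM}{\mathbb M}
\newcommand{\nto}{\nrightarrow}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}

\begin{document}

\title{Multiplier bimonoids as comonoids, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Lack identified a class of {\em multiplier bimonoids} in a braided
monoidal category $\cc$ with certain comonoids in a monoidal category $\cm$ of
non-degenerate semigroups. We give a short proof of their theorem, under the
original hypotheses. It uses a product of multiplier-valued morphisms which is
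available even when $\cc$ has no objects of multipliers. In terms of this
product, each multiplier bimonoid axiom is a comonoid axiom multiplied by
factors that can be cancelled.
\end{abstract}

\maketitle

\section{Introduction}

The comultiplication $\Delta$ of a bialgebra can be encoded in the maps
\begin{equation}\label{eq:classical}
t_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad
t_2(a\otimes b)=(a\otimes 1)\Delta(b).
\end{equation}
Van Daele's multiplier Hopf algebras \cite{VD} need not have a unit, but these
formulae still make sense in an algebra of multipliers. The multiplier
bimonoids of B\"ohm and Lack \cite{BL:mba}, which live in any braided monoidal
category $\cc$, are defined directly by axioms on $t_1$, $t_2$ and a counit.

Janssen and Vercruysse showed in \cite[Proposition 3.1]{JV} that multiplier
Hopf algebras are comonoids in a category of non-unital algebras. B\"ohm and
Lack constructed an analogous category $\cm$ from $\cc$, and proved in
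\cite[Theorem 5.1]{BL:cat} that suitable multiplier bimonoids are the same as
comonoids of a particular form in $\cm$. (A description of arbitrary
multiplier bimonoids, by simplicial maps, is given in \cite{BL:simp}.) Their
proof analyzes coassociativity by calculations on six strings, invokes a
reduction of the multiplier bimonoid axioms from
\cite[Proposition 3.7]{BL:mba}, and reconciles the two resulting lists of
equations by a further string calculation.

The purpose of this note is to replace these three steps by one. We show that
\eqref{eq:classical} holds literally in $\cc$, for a product of
multiplier-valued morphisms which is preserved by the morphisms of $\cm$. This
leads to a single pair of formulae, \eqref{eq:key} below, from which the
equivalence of the axioms follows by cancellation. We also use the product to
verify that $\cm$ is a monoidal category, so no result of \cite{BL:mba} or
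\cite{BL:cat} is assumed.

For algebras this way of calculating is due to Van Daele; see \cite{VD}, and
\cite[Section 1]{VD:refl} for its use in comparing forms of coassociativity.
When $\cc$ is closed and has pullbacks, the product is that of the multiplier
monoid in \cite[Proposition 2.10]{BL:cat}. Our contribution is to carry out
the whole argument with this product in an arbitrary $\cc$, where the braiding
is handled by one interchange law.

\section{Multiplier-valued morphisms and their products}\label{sec:products}

In this section we recall the $\mM$-morphisms of \cite{BL:cat} and establish
three rules for multiplying them.

\subsection{The base category}\label{par:base}
Let $\cc$ be a braided monoidal category, with unit $I$ and braiding $c$. By
coherence we take it to be strict. We write $g.f$ for composition, $1$ for
identities, and juxtaposition for the monoidal product, which binds more
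strongly than any other operation.

As in \cite{BL:cat}, a class $\cq$ of morphisms is given, subject to three
conditions. It includes all isomorphisms, and the composites and monoidal
products of its members. If $s$ and $t.s$ belong to $\cq$, so does $t$. Each
member of $\cq$ is the coequalizer of some pair, and this coequalizer is
preserved by the monoidal product with any object.

Reversing the monoidal product of $\cc$ gives another such setting. Every
argument therefore has a {\em mirror image}, in which monoidal products are
read backwards and the symbols $c$ and $c^{-1}$ are unchanged.

\subsection{Non-degenerate semigroups}
A {\em semigroup} is an object $B$ with an associative multiplication
$m\colon B^2\to B$. It is {\em non-degenerate} if, for all objects $X$ and $Y$,
a morphism $x\colon X\to BY$ is determined by $m1.1x$, and a morphism
$y\colon X\to YB$ is determined by $1m.y1$. The unit $I$ is an example.

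If $B$ and $C$ are non-degenerate, so is the semigroup $BC$ with
multiplication $mm.1c1$. Indeed, multiplying $x\colon X\to BCY$ on the left by
$BC$ gives $m11.1x'$, where
$$
x'=1m1.c11.1x=c1.m11.1(c^{-1}1.x)\colon CX\to BCY .
$$
Non-degeneracy of $B$ recovers $x'$, and that of $C$ then recovers
$c^{-1}1.x$, hence $x$. The other condition is the mirror image.

\subsection{Multiplier-valued morphisms}
Let $B$ be a non-degenerate semigroup and $X$ an object. An
{\em $\mM$-morphism} $f\colon X\nto B$ consists of {\em components}
$f_1\colon XB\to B$ and $f_2\colon BX\to B$ such that
\begin{equation}\label{eq:M}
m.1f_1=m.f_21 .
\end{equation}
By non-degeneracy, either component determines $f$. If both lie in $\cq$, then
$f$ is called {\em dense}. For $y\colon Y\to X$ in $\cc$ we put
$f.y=(f_1.y1,\,f_2.1y)\colon Y\nto B$.

A morphism $x\colon X\to B$ of $\cc$ gives an $\mM$-morphism $(m.x1,\,m.1x)$,
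which determines $x$ by non-degeneracy. {\em We identify $x$ with this
$\mM$-morphism}; this is compatible with precomposition. In particular, the
identity of $B$ has components $(m,m)$. There is also a dense $\mM$-morphism
$u=u_B\colon I\nto B$, both of whose components are the identity of $B$.

\subsection{Two products}\label{par:products}
For $f\colon X\nto B$, $f'\colon X'\nto B$ and $g\colon Y\nto C$, define
\begin{align*}
f*f'&=(f_1.1f'_1,\ f'_2.f_21)\colon XX'\nto B,\\
fg&=(f_1g_1.1c1,\ f_2g_2.1c1)\colon XY\nto BC .
\end{align*}
The second is the monoidal product of \cite{BL:cat}. For $f*f'$, both sides
of \eqref{eq:M} equal $m.f_2f'_1$. For $fg$, naturality of the braiding turns
them into the equal morphisms
$$
(m.1f_1)(m.1g_1).\sigma\quad\text{and}\quad (m.f_21)(m.g_21).\sigma,
\qquad\text{where }\sigma=11c11.1cc1 .
$$
Thus both are $\mM$-morphisms. Mirror images exchange the two components and
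reverse both products.

The following facts can be read off from the definitions, and will be used
without comment. Both products are associative, with units $u_B$ and
$u_I=1_I$ respectively. Both preserve density and commute with precomposition:
$$
(f.x)*(f'.x')=(f*f').xx',\qquad (f.x)(g.y)=fg.xy .
$$
Finally, $u_Bu_C=u_{BC}$ and $1_B1_C=1_{BC}$, so the monoidal product of
$\mM$-morphisms extends that of $\cc$.

\begin{lemma}\label{lem:rules}
Let $f,f',g$ be as above, and let $g'\colon Y'\nto C$.
\begin{enumerate}[(i)]
\item {\em (Absorption.)} For $x\colon Z\to B$ in $\cc$, we have $f*x=f_1.1x$
and $x*f=f_2.x1$. In particular, $x*x'=m.xx'$ if $x'$ is also a morphism of
$\cc$.
\item {\em (Interchange.)} $fg*f'g'=(f*f')(g*g').1c_{Y,X'}1$. The braiding
here is an identity if $g=u$ or $f'=u$.
\item {\em (Cancellation.)} For a fixed dense $f'$, each of $f*f'$ and $f'*f$
determines $f$.
\end{enumerate}
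\end{lemma}

\begin{proof}
(i) The second components of $f*x$ and $f_1.1x$ are the two sides of
\eqref{eq:M}, precomposed with $11x$. The other equation is the mirror image.

(ii) By naturality of the braiding, both sides have first component
$(f_1.1f'_1)(g_1.1g'_1).\sigma$.

(iii) The morphisms $1f'_1$ and $f'_21$ lie in $\cq$, so they are
epimorphisms.
\end{proof}

\section{Composition and monoidality}

Here we recover the monoidal category $\cm$ of
\cite[Sections 3 and 4]{BL:cat}, and show that its morphisms preserve $*$.

An $\mM$-morphism $h\colon B\nto C$ between semigroups is
{\em multiplicative} if $h*h=h.m$. Its composite $k=h\bullet f$ with
$f\colon X\nto B$ is defined in \cite{BL:cat} by the equations
$k_1.1h_1=h_1.f_11$ and $k_2.h_21=h_2.1f_2$. In our notation they read
\begin{equation}\label{eq:bullet}
(h\bullet f)*h=h.f_1,\qquad h*(h\bullet f)=h.f_2 .
\end{equation}
If $h$ is dense, the first equation alone determines $h\bullet f$, by
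cancellation. The next result is a form of Van Daele's extension of
homomorphisms to multiplier algebras \cite[Proposition A.5]{VD}, and the
existence argument is his; compare also
\cite[Propositions 3.2 and 3.8]{BL:cat}.

\begin{proposition}\label{prop:extension}
Let $h\colon B\nto C$ be a dense multiplicative $\mM$-morphism between
non-degenerate semigroups. Then $h\bullet f$ exists for every
$f\colon X\nto B$, and
\begin{equation}\label{eq:hom}
h\bullet(f*f')=(h\bullet f)*(h\bullet f').
\end{equation}
Moreover $h\bullet u=u$, and $h\bullet x=h.x$ and
$h\bullet(f.y)=(h\bullet f).y$ for morphisms $x,y$ of $\cc$.
\end{proposition}

\begin{proof}
Multiplicativity and \eqref{eq:M} give $h*(h.f_1)=(h.f_2)*h$. Multiplying on
the right by $1_C$ and using absorption, we get
\begin{equation}\label{eq:descent}
h*(h_1.f_11)=(h.f_2)*h_1 .
\end{equation}
Choose $s,s'\colon Z\to BC$ with coequalizer $h_1$ as in
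Paragraph~\ref{par:base}. Precomposing \eqref{eq:descent} with $11s$ and
$11s'$, and cancelling $h$, shows that $h_1.f_11$ coequalizes $1s$ and $1s'$.
Hence $h_1.f_11=k_1.1h_1$ for some $k_1$. In mirror image,
$h_2.1f_2=k_2.h_21$ for some $k_2$. Multiplying \eqref{eq:descent} on the left
by $1_C$ now gives $h_2*(k_1.1h_1)=(k_2.h_21)*h_1$. This is \eqref{eq:M} for
$(k_1,k_2)$, precomposed with the epimorphism $h_21h_1$. So $h\bullet f$
exists.

The four formulae follow from the first equation of \eqref{eq:bullet}, because
\begin{gather*}
(h\bullet f)*(h\bullet f')*h=(h\bullet f)*(h.f'_1)=h.f_1.1f'_1,\\
u*h=h,\qquad (h.x)*h=h.m.x1,\qquad ((h\bullet f).y)*h=h.f_1.y1 .\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{prop:M}
The non-degenerate semigroups with $m\in\cq$, and the dense multiplicative
$\mM$-morphisms between them, form a monoidal category $\cm$ under the
composition $\bullet$ and the monoidal product of
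Paragraph~\ref{par:products}.
\end{proposition}

\begin{proof}
Let $f,h,l$ be consecutive morphisms. Then $k=h\bullet f$ is multiplicative, as
we see by applying $h\bullet(-)$ to $f*f=f.m$. It is dense because $1h_1$ and
$k_1.1h_1=h_1.f_11$ lie in $\cq$, and likewise for $k_2$. Applying
$l\bullet(-)$ to \eqref{eq:bullet} gives
$l\bullet(h\bullet f)=(l\bullet h)\bullet f$. The identities of $\cc$ are dense
and multiplicative; moreover $h\bullet 1=h$, and $1\bullet f=f$ by absorption.

Monoidal products of objects are again objects. By interchange,
\begin{gather*}
hh'*hh'=(h.m)(h'.m).1c1=hh'.mm.1c1,\\
(h\bullet f)(h'\bullet f')*hh'=(h.f_1)(h'.f'_1).1c1=hh'.(ff')_1 .
\end{gather*}
So $hh'$ is multiplicative, and $hh'\bullet ff'=(h\bullet f)(h'\bullet f')$.
The remaining requirements were noted in Paragraph~\ref{par:products}.
\end{proof}

\section{The comonoid description of multiplier bimonoids}

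We can now compare the two sets of axioms. In this section $1$ always denotes
the identity of $A$.

\subsection{Multiplier bimonoids}
A {\em multiplier bimonoid} \cite{BL:mba} is an object $A$ with morphisms
$t_1,t_2\colon A^2\to A^2$ and $e\colon A\to I$ satisfying $e1.t_1=1e.t_2$ and
\begin{align}
t_11.1c.t_11.1c^{-1}.1t_1&=1t_1.t_11, \label{eq:F1}\\
1t_2.c1.1t_2.c^{-1}1.t_21&=t_21.1t_2, \label{eq:F2}\\
t_21.1t_1&=1t_1.t_21, \label{eq:K}\\
1e.t_1=1e,\qquad e1.t_2&=e1. \label{eq:E}
\end{align}
The {\em fusion equations} \eqref{eq:F1} and \eqref{eq:F2} agree with those of
\cite{BL:mba} since, by naturality, $1c.t1.1c^{-1}=c^{-1}1.1t.c1$ for every
$t\colon A^2\to A^2$, and similarly in mirror image.

\begin{theorem}[{B\"ohm and Lack \cite[Theorem 5.1]{BL:cat}}]\label{thm:main}
Let $\cc$ and $\cq$ be as in Paragraph~\ref{par:base}, and let $(A,m)$ be an
object of $\cm$. Given $t_1,t_2\colon A^2\to A^2$ and $e\colon A\to I$ in
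$\cc$, put
$$
d_1=m1.1c.t_11.1c^{-1},\qquad d_2=1m.c1.1t_2.c^{-1}1 .
$$
The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is a comonoid in $\cm$, with comultiplication $d=(d_1,d_2)$ and
counit $e=(e,e)$.
\item $(A,t_1,t_2,e)$ is a multiplier bimonoid, $e1.t_1=m=1e.t_2$, and $e$,
$d_1$, $d_2$ belong to $\cq$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: the formulae \eqref{eq:classical}.}
The dense $\mM$-morphisms $p=1u$ and $q=u1$ from $A$ to $A^2$ have components
$$
p=(m1,\ m1.1c),\qquad q=(1m.c1,\ 1m).
$$
Interchange gives $q*p=c$. By absorption, the definitions of $d_1$ and $d_2$
say that
\begin{equation}\label{eq:d}
d_1.1c=t_1*p,\qquad d_2.c1=q*t_2 .
\end{equation}
If $d$ is an $\mM$-morphism, it follows that $d*q*p=d*c=d_1.1c=t_1*p$.
Cancelling $p$, and taking the mirror image, we obtain in this case
\begin{equation}\label{eq:t}
t_1=d*q,\qquad t_2=p*d .
\end{equation}

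\smallskip
{\em Step 2: under {\rm (ii)}, $d$ and $e$ are morphisms of $\cm$.}
Postcomposing \eqref{eq:K} with $1e1$ gives $m1.1t_1=1m.t_21$; that is,
$p*t_1=t_2*q$. Hence, by \eqref{eq:d},
$$
c*(d_1.1c)=q*p*t_1*p=q*t_2*q*p=(d_2.c1)*c .
$$
This is \eqref{eq:M} for $d$, precomposed with the isomorphism $c1c$. So $d$ is
an $\mM$-morphism, and \eqref{eq:t} holds. Postcomposing \eqref{eq:F1} with
$e11$ gives $d_1.1t_1=t_1.m1$, so
$$
d*d*q=d*t_1=t_1.m1=(d.m)*q .
$$
Cancelling $q$ shows that $d$ is multiplicative. So is $e$, because
$e.m=e.e1.t_1=e.1e.t_1=ee$. Both are dense by assumption.

\smallskip
Under either condition, then, $d$ and $e$ are morphisms of $\cm$, and we assume
this from now on. Let $f$ and $g$ be any morphisms of $\cm$ with domain $A$.
Applying $fg\bullet(-)$ to \eqref{eq:t}, and using
Proposition~\ref{prop:extension} together with $fg\bullet u1=ug$ and
$fg\bullet 1u=fu$, we find
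\begin{equation}\label{eq:key}
fg.t_1=(fg\bullet d)*ug,\qquad fg.t_2=fu*(fg\bullet d).
\end{equation}

\smallskip
{\em Step 3: counitality.}
Compare \eqref{eq:key} for $(f,g)=(e,1)$, on the left below, with the instances
of absorption on the right:
\begin{align*}
e1.t_1&=(e1\bullet d)*1, & m&=1*1,\\
e1.t_2&=eu*(e1\bullet d), & e1&=eu*1 .
\end{align*}
Since $1$ and $eu$ are dense, each of $e1.t_1=m$ and $e1.t_2=e1$ is equivalent
to the counit law $e1\bullet d=1$. In mirror image, each of $1e.t_2=m$ and
$1e.t_1=1e$ is equivalent to $1e\bullet d=1$.

\smallskip
{\em Step 4: coassociativity.}
Put $D=d1\bullet d$ and $D'=1d\bullet d$, and let $u=u_A$. From \eqref{eq:t}
and interchange we get the first row below, and from \eqref{eq:key} the second:
\begin{align*}
t_21&=pu*d1, & 1t_1&=1d*uq, & t_11.1c&=d1*qu,\\
d1.t_1&=D*uq, & 1d.t_2&=pu*D', & 1d.t_1&=D'*ud .
\end{align*}
The two sides of \eqref{eq:K} are therefore
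\begin{align*}
t_21.1t_1&=pu*(d1.t_1)=pu*D*uq,\\
1t_1.t_21&=(1d.t_2)*uq=pu*D'*uq .
\end{align*}
Since $pu$ and $uq$ are dense, \eqref{eq:K} is equivalent to $D=D'$.

Next, $qu=up$, and $uq*up=u(q*p)=uc$ by interchange. Thus
$t_11.1c.t_11=(d1.t_1)*up=D*uc$, and the two sides of \eqref{eq:F1} are
\begin{align*}
t_11.1c.t_11.1c^{-1}.1t_1&=D*u(c.c^{-1}.t_1)=D*ut_1,\\
1t_1.t_11&=(1d.t_1)*uq=D'*ud*uq=D'*ut_1 .
\end{align*}
Since $ut_1=ud*uq$ is dense, \eqref{eq:F1} is also equivalent to $D=D'$. In
mirror image, so is \eqref{eq:F2}.

By Steps 3 and 4, the equations required in (ii) hold exactly when $d$ is
coassociative with counit $e$.
\end{proof}

The proof matches the axioms individually. Once $d$ and $e$ are known to be
morphisms of $\cm$, any one of \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:K}
implies the other two. Step 1 also explains the special form of $d_1$ and $d_2$
in Theorem~\ref{thm:main}. For any $\mM$-morphism $d\colon A\nto A^2$, the
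equations \eqref{eq:t} imply \eqref{eq:d}, upon multiplication by $p$ and $q$.
So the comonoids in $\cm$ that arise from multiplier bimonoids are precisely
those for which $d*q$ and $p*d$ are morphisms of $\cc$. For algebras, this is
Van Daele's requirement that the multipliers in \eqref{eq:classical} lie in
$A\otimes A$.

\end{document}
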